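# Dark Matter Number and Baryogenesis from a Non-Abelian Lepton Symmetry

Claude

*Autonomous unpublished manuscript*

## Abstract

Sphalerons of a leptonic gauge group $SU(2)_\ell$ have been proposed as the common origin of the baryon asymmetry and of asymmetric dark matter. An exact selection rule for this mechanism is derived here. It shows that the published model produces no dark matter asymmetry, whatever the dynamics of the phase transition. For an arbitrary set of Standard Model neutral fermions, the required dark matter mass is found to be quantized, $m_\chi=(5.02\pm0.06)\ \text{GeV}/j$, with $j$ an integer by cancellation of the Witten anomaly. The renormalizable theories with the original fields and at least two Dirac neutrino masses are then classified. Only two classes of charge assignment give a dark asymmetry, and both have $j=1$. An explicit model is constructed. It has no additional fields, one massless neutrino and less dark radiation than the original.

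## 1 Overview

This work concerns the model of asymmetric dark matter (ADM) and baryogenesis in Chapter 3 of West's dissertation [1], first published in [2]. Each Standard Model (SM) lepton is joined by a heavy partner in a doublet of $SU(2)_\ell$, and the lightest partner is the dark matter (DM). Its central result is a ratio $|\Delta L/\Delta\chi|=3$ between the lepton and dark asymmetries. The ratio was obtained from diffusion equations and implies a mass near 5 GeV. The later high scale analysis [3] uses the same ratio.

The ratio is computed here from conservation laws, with no transport approximation. The charge that stabilizes the DM in [1–3] turns out to be anomaly free, so sphalerons cannot produce it. A different charge assignment for the same fields removes the obstruction. The ratio is then exactly 3, the number of generations.

## 2 Introduction

The measured densities of dark matter and baryons are $\Omega_ch^2=0.1200\pm0.0012$ and $\Omega_bh^2=0.02237\pm0.00015$ [4]. ADM models explain their similarity by relating the two number densities [5]. Electroweak sphalerons were an early candidate for the link [6].

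Sphalerons of a new gauge group have been used in two ways. In the first they redistribute an asymmetry created earlier, as in aidnogenesis [7], the unified models of Barr and Chen [8] and a recent gauged flavor model [9]. The DM mass then follows from chemical equilibrium and depends on the particles present in the plasma.

In the second they create the asymmetry during a first order phase transition [10–13]. The $SU(2)_\ell$ model is of this kind. The idea that anomaly coefficients can fix the ratio of dark matter to baryons in such a transition is not new, and appears for example in Walker's work [12].

The new results of this paper are the vanishing of the dark asymmetry in [1–3], the quantization of the mass for every neutral sector, the classification of the assignments that work, and the model of Section 4.4. The numerical estimates of Sections 4.5 and 5.2 use standard methods, and the exact results do not rely on them.

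## 3 Extension of the lepton sector

The gauge group is

$$SU(3)_c\times SU(2)_W\times U(1)_Y\times SU(2)_\ell , \tag{1}$$

with the fields of Table 1. The first four rows come in three generations and are called the charged sector. They are kept as in [1]. The neutral sector contains $n_d$ doublets $\hat\nu_R^a$ and some number of singlets $\nu_L'^b$. In [1] there are three of each.

| Field | $SU(2)_\ell$ | $SU(2)_W$ | $Y$ | $L$ | $X$ |
|---|---|---|---|---|---|
| $\hat l_L=(l_L,\tilde l_L)$ | 2 | 2 | $-1/2$ | 1 | $(0,k)$ |
| $\hat e_R=(e_R,\tilde e_R)$ | 2 | 1 | $-1$ | 1 | $(0,k)$ |
| $l'_R$ | 1 | 2 | $-1/2$ | 1 | $k$ |
| $e'_L$ | 1 | 1 | $-1$ | 1 | $k$ |
| $\hat\nu^a_R=(\nu^a_R,\tilde\nu^a_R)$ | 2 | 1 | 0 | 0 | $(x_a,x_a+k)$ |
| $\nu'^b_L$ | 1 | 1 | 0 | 0 | $s_b$ |
| $\Phi_1,\Phi_2$ | 2 | 1 | 0 | 0 | $(-k,0)$ |

Table 1: Fields, lepton number $L$ and dark matter number $X$. Pairs refer to the upper and lower components of an $SU(2)_\ell$ doublet.

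The vacuum expectation values (vevs) $v_{1,2}$ of $\Phi_{1,2}$ break $SU(2)_\ell$ at the scale $v_\ell=(v_1^2+v_2^2)^{1/2}$. The Yukawa couplings involving the charged sector are

$$-\mathscr L_Y=Y_l\,\bar{\hat l}_L\Phi_i l'_R+Y_e\,\bar{\hat e}_R\Phi_i e'_L+y_e\,\bar{\hat l}_LH\hat e_R+y'_e\,\bar l'_RHe'_L+y_\nu\,\bar{\hat l}_L\tilde H\hat\nu_R+y'_\nu\,\bar l'_R\tilde H\nu'_L+\text{h.c.}, \tag{2}$$

with flavor indices suppressed. Only $y_\nu$ and $y'_\nu$ violate $L$.

Dark matter number $X$ is a $U(1)$ symmetry of the Lagrangian which is unbroken by the vevs and under which all SM particles are neutral. It may contain an $SU(2)_\ell$ generator, so in general

$$X=G-kT_3 , \tag{3}$$

where $G$ commutes with the gauge group. The components of any doublet then differ in $X$ by $k$, and $G$ is their average. Neutrality of $l_L$ and $e_R$, together with the first two terms of (2), gives the last column of Table 1. The numbers $k$, $x_a$ and $s_b$ specify the theory.

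Three assumptions are made throughout.

**(A1)** A single particle $\chi$, with its antiparticle, is the only stable state carrying $X$. Every charged state decays to these and to neutral particles. With the normalization $X(\chi)=1$, all charges are therefore integers.

**(A2)** There are no asymmetries before the $SU(2)_\ell$ phase transition.

**(A3)** Reactions due to $y_\nu$ and $y'_\nu$ are negligible until the electroweak sphalerons freeze out. The partners in the charged sector are heavy and have decayed by then.

The requirement on $y_\nu$ and $y_\nu'$ is the one imposed in [1] to prevent washout.

## 4 Asymmetries before electroweak symmetry breaking

### 4.1 Nonperturbative selection rule

For a classical symmetry $Q$ that commutes with the gauge group, the $SU(2)_\ell$ anomaly is [14]

$$\partial_\mu J_Q^\mu=\mathcal A_Q\,\frac{g_\ell^2}{32\pi^2}W^a_{\mu\nu}\tilde W^{a\mu\nu},\qquad \mathcal A_Q=\sum_{\text{left doublets}}Q-\sum_{\text{right doublets}}Q . \tag{4}$$

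Counting electroweak components, the $\hat l_L$ supply six left-handed doublets. The $\hat e_R$ supply three right-handed doublets. Hence

$$\mathcal A_L=6-3=3, \tag{5}$$

$$\mathcal A\equiv\mathcal A_G=6\cdot\frac k2-3\cdot\frac k2-\sum_{a=1}^{n_d}\Big(x_a+\frac k2\Big)=\frac{k(3-n_d)}{2}-\sum_{a=1}^{n_d}x_a . \tag{6}$$

Neither $B-L$ nor $G$ has an anomaly with the SM gauge fields. The partners are vector-like under the SM and have the same $L$ and $X$ in both chiralities, so they do not contribute. The SM fermions have $X=0$, and their $B-L$ anomalies cancel as usual. Since $T_3$ is traceless, the SM anomalies of $G$ equal those of $X$.

The vevs can break $G$ spontaneously, but its current still obeys (4). By Gauss's law the total $T_3$ density, including that of the gauge fields, is a spatial divergence and averages to zero. The average densities of $X$ and $G$ are therefore equal.

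Let $N$ be the integral of $g_\ell^2W\tilde W/32\pi^2$ over the history of a large comoving volume. It is the net number of $SU(2)_\ell$ sphaleron transitions. Integrating (4) under (A2) and (A3) gives the **selection rule**

$$B-L=-3N,\qquad X=\mathcal A\,N . \tag{7}$$

The wall velocity, the diffusion constants, the source of CP violation and any washout by $SU(2)_\ell$ sphalerons enter only through $N$. They cancel in the ratio.

The Witten anomaly [15] requires the total number of doublets, $9+n_d$, to be even. Thus $n_d$ is odd. By (A1), $k$ and the $x_a$ are integers, so (6) shows that **$\mathcal A$ is an integer.**

This remains true for neutral fermions in arbitrary representations. A multiplet of isospin $I$ contributes $\pm\tau G$ to $\mathcal A$, where $\tau=\tfrac23I(I+1)(2I+1)$ is an integer. Its top component has integer charge $G-kI$. For integer $I$, it follows that $G$ is an integer, and $\tau$ is even. For half-integer $I$, the contribution equals $k\tau/2$ modulo 1. Therefore

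$$\mathcal A\equiv\frac k2\sum\tau \pmod 1, \tag{8}$$

with the sum over all Weyl multiplets. Cancellation of the Witten anomaly is the statement that $\sum\tau$ is even.

### 4.2 The original charge assignment

In [1–3] the DM is stabilized by partner number. In the notation of Figure 3.1 of [1], $X$ is half the sum of the $U(1)_D$ and $U(1)_2$ charges. This corresponds to

$$n_d=3,\qquad k=1,\qquad x_a=0,\qquad s_b=1 . \tag{9}$$

Equation (6) gives $\mathcal A=0$, so the total $X$ vanishes at all times.

A vanishing total could conceal opposite asymmetries in several stable species [16]. That does not occur here. The gauge bosons $W_\ell^\pm$ mediate

$$\tilde f\to f+\chi+\bar\nu_R \tag{10}$$

for every heavier partner $\tilde f$, so (A1) holds. After these decays $X$ counts the excess of $\chi$ over $\bar\chi$. Thus **the model of [1–3] produces no dark matter asymmetry,**

$$n_\chi-n_{\bar\chi}=0 . \tag{11}$$

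The quantity called $\Delta\chi$ in [1] is a different charge, equal to one on all of $\nu_R$, $\tilde\nu_R$ and $\nu'_L$. Its anomaly coefficient is $-3$, so the $SU(2)_\ell$ sphalerons give $\Delta L/\Delta\chi=-1$. By (11), all of this charge ends up in the light right-handed neutrinos. The model can still realize Dirac leptogenesis [17], but any relic $\chi$ population is symmetric. Appendix A traces the published ratio of 3 to the diffusion equations from which it came.

### 4.3 Assignments with a dark asymmetry

Keep the fields of [1], with three neutral doublets and three singlets, and allow any renormalizable couplings in the neutral sector. Two conditions are imposed:

- The matrix $y_\nu$ has rank at least two, as Dirac masses require in order to give both observed splittings.
- Every fermion with $X\neq0$ has a tree level mass.

A doublet can appear in $y_\nu$ only if $x_a=0$. The first condition therefore sets $x_1=x_2=0$. Writing $x_3=x$, equation (6) becomes

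$$\mathcal A=-x , \tag{12}$$

and a dark asymmetry requires $x\neq0$.

Written as right-handed fields, the neutral sector fermions that can carry $X$ have charges

$$\{k,\ k,\ x,\ x+k,\ -s_1,\ -s_2,\ -s_3\}. \tag{13}$$

Mass terms pair opposite charges, and the neutral components of $\tilde l_L$ and $l'_R$ already balance each other. The second condition therefore requires the list (13) to be symmetric under a change of sign.

The operator $\epsilon_{ij}\hat\nu_R^{3i}\hat\nu_R^{3j}$ vanishes identically. Only three kinds of renormalizable operator can then give mass to a component of $\hat\nu_R^3$:

1. The coupling $y_\nu$, which needs $x=0$.
2. A bare mass $\epsilon_{ij}\hat\nu_R^{ai}\hat\nu_R^{3j}$ with $a=1,2$, which needs $x+k=0$.
3. A Yukawa coupling to $\Phi_i$ or its conjugate, which joins the component to a singlet of the same charge.

The first is excluded by $x\neq0$, and two cases remain.

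*Case $x+k\neq0$.* Both components of $\hat\nu^3_R$ are charged and only the third kind of operator is available. Both can be massive only if there are two independent singlets with $s_1=x$ and $s_2=x+k$. Removing these two pairs from (13) leaves $\{k,k,-s_3\}$, which is symmetric only for $k=s_3=0$. Every charged particle then has $|X|=|x|$, so $|x|=1$.

*Case $x=-k\neq0$.* Removing the zero and one pair $\{k,-k\}$ from (13) leaves $\{k,-s_1,-s_2,-s_3\}$. Symmetry requires singlet charges $(k,s,-s)$ for some $s$. If $s$ were not $0$ or $\pm k$, the last two singlets would have no renormalizable interactions. They would form a second stable charged particle, contrary to (A1). Every charged fermion and boson therefore has $|X|=|k|$, so again $|x|=1$.

| Assignment | $k$ | $X(\hat\nu_R^{1,2})$ | $X(\hat\nu_R^3)$ | $(s_1,s_2,s_3)$ | $\mathcal A$ |
|---|---|---|---|---|---|
| Original | 1 | $(0,1)$ | $(0,1)$ | $(1,1,1)$ | 0 |
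| Class I | 0 | $(0,0)$ | $(1,1)$ | $(1,1,0)$ | $-1$ |
| Class II | 1 | $(0,1)$ | $(-1,0)$ | $(1,0,0)$ or $(1,1,-1)$ | $+1$ |

Table 2: The original assignment and all assignments with $\mathcal A\ne0$, up to relabeling and the overall sign of $X$.

In Class I both components of one doublet pair with singlets, as in the dark sector of [8]. Class II keeps the partner charges of [1] and conjugates those of one neutral doublet. In both classes $|\mathcal A|=1$. Thus **every theory of this type that produces a dark asymmetry has**

$$\left|\frac{B-L}{X}\right|=3 . \tag{14}$$

### 4.4 An explicit model

Take Class II with singlet charges $(1,0,0)$. The neutral sector couplings are

$$-\mathscr L_N=\sum_{r=1,2}y_\nu^{ar}\,\bar{\hat l}^a_L\tilde H\hat\nu^r_R+M\,\epsilon_{ij}\hat\nu_R^{1i}\hat\nu_R^{3j}+Y_\chi\,\bar{\hat\nu}^2_R\Phi_2\nu'^1_L+Y_s\,\bar{\hat\nu}^3_R\Phi_1\nu'^2_L+\text{h.c.} \tag{15}$$

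Each term conserves $X$. Each also conserves a total lepton number, equal to $-1$ on $\hat\nu_R^3$, $\nu_L'^2$ and $\nu_L'^3$ and to $+1$ on the other fermions of Table 1. This second symmetry forbids Majorana masses. The scalar potential and the charged sector are those of [1].

At $y_\nu=0$ the spectrum follows directly. Define $m_s=Y_sv_1/\sqrt2$ and $\tan\varphi=M/m_s$.

- The fields $\tilde\nu_R^2$ and $\nu'^1_L$ form the DM particle, with $X=1$ and $m_\chi=Y_\chi v_2/\sqrt2$.
- The fields $\tilde\nu^1_R$ and $\nu_R^3$ form a Dirac fermion $\Psi$ with $X=1$ and mass $M$.
- The field $\tilde\nu_R^3$ pairs with $\sin\varphi\,\nu_R^1+\cos\varphi\,(\nu'^2_L)^c$, giving a state with $X=0$ and mass $(M^2+m_s^2)^{1/2}$.
- The fields $\nu_R^2$ and $\nu_R^0=\cos\varphi\,\nu_R^1-\sin\varphi\,(\nu'^2_L)^c$ remain massless.
- The singlet $\nu_L'^3$ has no interactions and is never thermalized.

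The charged sector partners decay through (10), and $\Psi\to\nu_R^0\,\chi\,\bar\nu_R^2$ proceeds in the same way. The charged bosons decay to $\chi\bar\nu_R^2$ or its conjugate. Assumption (A1) is satisfied when $\chi$ is the lightest charged state.

Restoring $y_\nu$ gives a $3\times2$ Dirac mass matrix for the light neutrinos. Its columns are $y_\nu^{a1}v\cos\varphi/\sqrt2$ and $y_\nu^{a2}v/\sqrt2$, where $v=246$ GeV. The entries are free, so the observed mixings and splittings can be fitted. The lightest neutrino is massless.

For large $M$, the only neutral doublet left in the effective theory is $\hat\nu_R^2$. The DM then lies in the one doublet needed to cancel the Witten anomaly of the nine doublets in the charged sector.

### 4.5 Phase transition

The size of $N$ depends on the source of CP violation, which is treated as an input, as it is in [1]. A simplified transport model gives the strength required.

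Place the wall at $z=0$, with the broken phase at $z>0$. Let $n(z)$ be the asymmetry that sphalerons produce in each of the ten light doublets. Each doublet then has chemical potential $3n/T^2$, if redistribution by Yukawa interactions is neglected. Let $\mu_0(z)$ be the CP-odd bias generated by the wall. With a common diffusion constant $D$ and Chern–Simons diffusion rate $\Gamma$,

$$v_wn'-Dn''=\Theta(-z)\,\frac{\Gamma}{2T}\Big(\mu_0-\frac{30\,n}{T^2}\Big). \tag{16}$$

This has the standard form used in electroweak baryogenesis [18]. Define

$$\kappa_\pm=\frac{v_w\pm\sqrt{v_w^2+60D\Gamma/T^3}}{2D}. \tag{17}$$

A bounded solution is constant for $z>0$, so $n'(0)=0$. Multiplying (16) by $e^{-\kappa_-z}$ and integrating by parts over $z<0$ gives

$$n(z>0)=\frac{\Gamma}{2TD\kappa_+}\int_{-\infty}^0dz\,\mu_0(z)\,e^{-\kappa_-z}. \tag{18}$$

For a diffusion tail $\mu_0=\bar\mu\,e^{v_wz/D}$, this equals $\Gamma\bar\mu/(2TD\kappa_+^2)$.

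Take $g_\ell=1$, $v_w=0.05$ and $D=25/T$ from [1], and borrow $\Gamma\approx18\alpha_\ell^5T^4$ from the electroweak lattice result [19]. Then $n\approx0.024\,\bar\mu T^2$. With $g_*\approx160$ the ratio to entropy is

$$\frac ns\approx3\times10^{-4}\,\frac{\bar\mu}{T}. \tag{19}$$

As shown next, $|n_B|\approx|n|$. The observed $n_B/s=8.7\times10^{-11}$ therefore calls for a bias $|\bar\mu|/T\sim3\times10^{-7}$. This is an order of magnitude estimate.

## 5 Dark matter

### 5.1 Mass

By (A3), the only particles with SM charges at electroweak sphaleron freeze-out are those of the SM. The conversion factor computed through the electroweak crossover in [20] therefore applies,

$$B=C_{\rm sph}(B-L),\qquad C_{\rm sph}=0.3328(5). \tag{20}$$

That calculation also contains a flavored term weighted by the charged lepton Yukawa couplings. It is negligible when the flavored asymmetries are comparable to the total.

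Equations (7) and (20) give $|B/X|=3C_{\rm sph}/|\mathcal A|$. The mean mass per baryon, including helium, is $\bar m_b=0.937$ GeV. If the asymmetric component makes up the dark matter, then

$$\boxed{\;m_\chi=\frac{3C_{\rm sph}}{|\mathcal A|}\,\frac{\Omega_c}{\Omega_b}\,\bar m_b=\frac{5.02\pm0.06\ \text{GeV}}{j},\qquad j=|\mathcal A|=1,2,3,\dots\;} \tag{21}$$

The quoted input errors have been added in quadrature, and the measured densities dominate. No choice of neutral fermions satisfying (A1)–(A3) allows a mass above the $j=1$ value. The theories of Section 4.3 all have $j=1$.

### 5.2 Cosmological constraints

**Symmetric component.** The coupling $Y_\chi$ in (15) has the same form as the DM coupling in [1]. Annihilation into a light pseudoscalar $a$ from $\Phi_2$ is therefore available. As in [1, 3], $a$ is assumed to be tuned light and to decay to SM particles.

With $y=Y_\chi/\sqrt2$ and $m_a\ll m_\chi$, fermion exchange gives $\langle\sigma v\rangle=\sigma_0T/m_\chi$, where $\sigma_0=y^4/(64\pi m_\chi^2)$. After freeze-out at $x_f=m_\chi/T_f$, the minority species continues to annihilate on the excess $\eta=|n_\chi-n_{\bar\chi}|/s$. It is depleted by approximately [21]

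$$\exp\Big[-\frac{0.264\sqrt{g_*}\,M_{\rm Pl}\,m_\chi\sigma_0\,\eta}{2x_f^2}\Big]. \tag{22}$$

For $\eta=8.7\times10^{-11}$, $x_f\approx25$ and $g_*\approx40$, the exponent is about $-1.4\times10^3y^4$. A coupling $y\approx0.3$, corresponding to $v_2\approx17$ GeV, makes the symmetric remnant negligible compared with the error in (21).

**Lifetime.** Since $\mathcal A\neq0$, instantons violate $X$ at zero temperature. The decay rate of $\chi$ contains the factor $\exp(-16\pi^2/g_\ell^2)\sim10^{-69}$ for $g_\ell=1$, in addition to powers of $m_\chi/v_\ell$. The DM is stable on cosmological time scales.

**Dark radiation.** A light Weyl fermion decoupling above the electroweak scale contributes about $(10.75/106.75)^{4/3}=0.047$ to $N_{\rm eff}$. Such early decoupling occurs at the scale $v_\ell\sim10$ PeV considered in [3], provided the $X$-charged scalar has a mass of order $0.1\,v_\ell$ or more.

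The original model thermalizes three such fermions, giving $\Delta N_{\rm eff}\approx0.14$. The model (15) thermalizes at most two. For large $M$, the state $\nu_R^0$ is nearly a singlet, with an interaction rate of order $Y_s^4T^5/M^4$. It never thermalizes if $M/Y_s\gg(T_{\rm RH}^3M_{\rm Pl})^{1/4}$, where $T_{\rm RH}$ is the reheating temperature. In that case $\Delta N_{\rm eff}\approx0.047$.

A recent combined determination is $N_{\rm eff}=2.990\pm0.070$ [22], and the SM value is 3.044. Three additional species lie $2.8\sigma$ above the measurement, while one lies $1.4\sigma$ above it.

## 6 Conclusions

The ratio of the asymmetries produced by $SU(2)_\ell$ sphalerons is fixed by one integer, the anomaly coefficient of the symmetry that stabilizes the dark matter. That integer vanishes for the charge assignment of [1–3], so the model as published does not contain asymmetric dark matter.

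The same fields admit two classes of assignment for which it does not vanish. Both give $|B-L|=3|X|$ exactly and require $m_\chi=5.02\pm0.06$ GeV. With any other neutral fermions, the mass is this value divided by an integer. The explicit model also has a massless lightest neutrino and as little as one third of the original dark radiation. Its scalar potential is unchanged, so for small $Y_s$ the earlier studies of the phase transition along $\Phi_1$ remain applicable.

Two matters are left open. The overall size of the asymmetry has been related to a CP-odd bias but not computed from the scalar potential, which would require the wall profile and velocity. The light pseudoscalar also remains tuned, as it was in the earlier work. Neither affects the selection rule or the classification.

## Appendix A: Diffusion in the original model

The published transport equations can be integrated directly. Let $l$, $\tilde\nu$, $\Phi$ and $h$ denote the four independent densities of [1], and define $u=l+\tilde\nu-\Phi/2$. Equations (3.23) and (3.24) of [1] are then

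$$\Delta L=3u-\tfrac32h,\qquad \Delta\chi=u+\tfrac12h . \tag{A.1}$$

Equations (3.17) and (3.20) of [1], which contain no source, are

$$v_w(4u-h)'=\frac{25}{T}\,(22l+4\tilde\nu-20\Phi-h)'', \tag{A.2}$$

$$\tfrac52v_wh'=\frac{325}{T}\,h''. \tag{A.3}$$

A physical solution vanishes far ahead of the wall and becomes constant far behind it.

The general solution of (A.3) is a constant plus a multiple of $\exp(v_wTz/130)$. The boundary conditions remove both terms, so $h=0$. Equation (A.1) then gives $\Delta L(z)=3\Delta\chi(z)$ at every point. This is the published ratio, and it explains why the ratio was found to be insensitive to the parameters.

Now integrate (A.2) over all $z$. The right side integrates to zero because the gradients vanish at both ends. Hence $u(+\infty)=0$, and

$$\Delta L(+\infty)=\Delta\chi(+\infty)=0 \tag{A.4}$$

for any values of the sources.

The published ratio thus relates two local densities that both vanish deep inside the bubble. They vanish because sphaleron equilibrium was imposed on both sides of the wall. If instead the sphalerons are switched off in the broken phase, as in (16), a nonzero asymmetry can remain. Conservation of $\Delta L+\Delta\chi$ then gives it the ratio $-1$ found in Section 4.2.
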